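# Time to the common ancestor under directional selection: a comparison with the neutral model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the genealogy of a Wright–Fisher population of size $N$ with an ordered trait, totally positive mutation and directional selection. The number of types and the strength of selection are unrestricted, and fitness may depend on the type frequencies and on an environment. We prove that two individuals coalesce at least as fast as in a neutral population of size $N/(1-1/\log N)$. This holds up to time $N/\mathrm{polylog}\,N$ in every such model, and at all times when mutation is recurrent. Moreover, the whole population finds its common ancestor within $N\,\mathrm{polylog}\,N$ generations, and the order $N\log N$ can occur.

**Keywords:** Common ancestor; coalescence time; effective population size; directional selection; total positivity

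**Mathematics Subject Classification (2020):** Primary 92D10; Secondary 60J90, 60E15, 60G42

## 1. Introduction

In a finite asexual population, the descendants of one individual of each generation eventually replace all others. This individual is the common ancestor. For two types, its type distribution under selection and mutation is well understood: see [Fe02, Ta07] for the diffusion limit, and [Co17] for the Moran model and its deterministic limit. Much less is known about how long ago it lived. Under strong selection, the ancestral selection graph of [KN97] needs a time exponential in $N$ to reach a bottleneck, so it says little about this question.

In this paper we are interested in the belief that selection shortens genealogies or, equivalently, that it lowers the effective population size. Depperschmidt, Greven and Pfaffelhuber [DGP12] describe this assertion as widely believed but unproved. They confirm it for two types and weak selection, in the Laplace order. The preprint [Gr18] treats two types and all selection coefficients in the diffusion limit, and asserts without proof that the result extends to finitely many types.

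For many types, the available results concern particular regimes. These include a fixed model with $N\to\infty$ [To21], rapid mutation [KJJS24] and travelling fitness waves [Sc17]. A bound of order $N\log N$ on the time to the common ancestor is given in [JMR15], with a constant that depends on the ratio of the largest to the smallest fitness.

Our goal is a comparison with the neutral model that is uniform in the parameters. We assume that the types are ordered, that better types are at least as fit, and that the mutation kernel is totally positive. This covers the two-type model, Muller's ratchet, monotone fitness landscapes on Hamming classes, and Gaussian mutation with proportional or truncation selection. Let $T_2$ be the coalescence time of two randomly chosen individuals, and set $N_*:=N/(1-1/\log N)$. We show in Theorem 4.4 that

$$\mathbb P(T_2>t)\le (1-1/N_*)^t. \tag{1.1}$$

Under neutrality, equality holds with $N$ in place of $N_*$, so the constant is asymptotically optimal. We prove (1.1) for $t\le N/(\log N)^{480}$ in every model of the class, and for all $t$ if mutation is recurrent in a quantitative sense. Theorem 5.2 bounds the time to the common ancestor of the whole population by $N(\log N)^{180}$, again in every model of the class. By Proposition 5.3, this exponent cannot be smaller than $1$, and (1.1) can fail at times of order $N$ in the absence of mutation.

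We make no attempt to optimise the exponents. We work with discrete generations and do not obtain (1.1) with $N_*=N$. Nor do we decide whether frequency-independent selection makes the condition on recurrent mutation unnecessary.

Following [KDH88, BES04], we condition on the history of the types. The ancestral lines then move according to the backward kernels used in [DDS10]. As in the theory of long-term genetic contributions [WT90], a coalescence probability becomes a sum of squares. The difficulty is that selection may react to the random fluctuations of the families and cancel them. Total positivity implies that the effect of all future selection on a generation is a monotone function of the rank. There are few such functions, and we control them all at once. This gives the sharp constant unless the ancestors are concentrated among very few top individuals. A separate argument shows that coalescence is even faster in that case.

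The paper is organized as follows. Section 2 describes the model and the tools from total positivity. Section 3 contains a first bound on the coalescence probability, in terms of the ranks of the ancestors. In Section 4 we prove (1.1), and in Section 5 we turn to the common ancestor. Appendix A contains the martingale estimates.

We write $[n]:=\{1,\dots,n\}$ and $L:=\log N$. For vectors $y,y'\in[0,\infty)^N$ we set $y(A):=\sum_{k\in A}y(k)$, $|y|:=y([N])$ and $\langle y,y'\rangle:=\sum_k y(k)y'(k)$. Intervals of times and of ranks consist of integers, and monotonicity is meant in the weak sense. The letters $c,C$ denote positive universal constants, and **$N$ is always larger than a universal constant**.

## 2. Preliminaries

### 2.1. The Wright–Fisher model with directional selection and mutation

Generation $r$ consists of $N$ individuals with real types $X_r(1)\ge\dots\ge X_r(N)$, ties being broken by order of birth. We identify individuals with their ranks, so that $1$ is the best. The $\sigma$-field $\mathcal F_0$ contains the initial population and an arbitrary environment. We obtain $\mathcal F_{r+1}$ from $\mathcal F_r$ by adding the types of generation $r+1$ in order of birth.

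Given the whole past, including the genealogy, the members of generation $r+1$ are produced independently. Each chooses parent $k$ with probability $f_r(k)/N$, and then receives a type with density $M_r(k,\cdot)$ with respect to a $\sigma$-finite measure $\lambda_r$. Here $f_r$, $M_r$ and $\lambda_r$ are $\mathcal F_r$-measurable, and $|f_r|=N$. We make two assumptions:

- **(D)** $f_r$ is decreasing;
- **(TP)** $M_r(k,z)M_r(l,z')\ge M_r(k,z')M_r(l,z)$ whenever $k<l$ and $z>z'$.

Condition (D) holds whenever fitness increases with the type. Fitness may vanish, be unbounded, and depend on the current and past frequencies. Condition (TP) holds in the following cases [Ka68, KM59]:

- there is no mutation;
- there are two types, and the two mutation probabilities sum to at most one;
- mutation adds a step with a log-concave law on $\mathbb Z$ or $\mathbb R$, such as a Poisson or Gaussian step;
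- mutation follows a birth–death process or a one-dimensional diffusion for one unit of time. This includes the Hamming class of a binary sequence whose sites flip independently with probability less than $1/2$.

Parent-independent mutation among three or more types does not satisfy (TP) in general. Note that the model restarted at any generation belongs to the same class.

### 2.2. Ancestral lines given the types

We write $\mathbf P$ and $\mathbf E$ for probability and expectation given $\mathcal F_\infty$. Under $\mathbf P$, all individuals choose their parents independently. Individual $u$ of generation $r+1$ chooses $k$ with probability

$$P_{r+1}(u,k):=\frac{f_r(k)M_r(k,X_{r+1}(u))}{\sum_l f_r(l)M_r(l,X_{r+1}(u))}.$$

Set $P_{s,r}:=P_rP_{r-1}\cdots P_{s+1}$ for $s\le r$. A *walker* is a Markov chain $(\xi_r)$ running backward in time with these kernels. Two true ancestral lines move as independent walkers until they meet. If $y_r=P_{s,r}y_s$, then $y_r(\xi_r)$ is a martingale in backward time.

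Suppose that a walker starts at time $T$ with a *terminal law* $\mu_T$. We denote by $\mu_r$ the law of $\xi_r$, and set

$$n_r(q):=\min\{n:\mu_r([n])\ge q\},\qquad \Theta(q):=\sum_{r=0}^T\frac1{n_r(q)} .$$

Let $\psi_t$ be the $\mathbf P$-probability that two independent such walkers $\xi,\xi'$ meet at some time in $[0,t]$. Clearly

$$\max_k\mu_r(k)\le\sqrt{\psi_t},\qquad r\le t. \tag{2.1}$$

Forward in time, let $y$ be $\mathcal F_r$-measurable. The entries of $P_{r+1}y$ arise by applying one $\mathcal F_r$-measurable function to the $N$ conditionally i.i.d. types of generation $r+1$. Moreover,

$$\mathbb E\big[\,|P_{r+1}y|\;\big|\,\mathcal F_r\big]=\langle y,f_r\rangle. \tag{2.2}$$

By (D), the right-hand side is at least $|y|$ if $y$ is decreasing.

An adapted sequence $(y_r)_{r\ge s}$ in $[0,1]^N$ is called a *profile process* if each $y_{r+1}$ arises in this way from the types of generation $r+1$. Its *growth factors* are $\rho_r:=\mathbb E[|y_{r+1}|\mid\mathcal F_r]/|y_r|$. The next lemma is proved in Appendix A.

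**Lemma 2.1.** *With probability at least $1-e^{-cL^2}$, the following holds. If $t\le N^2$ and $\sum_{r=s+1}^t1/|y_r|\le L^{-2}$, then*

$$\frac{|y_{r'}|}{2|y_r|}\le\prod_{j=r}^{r'-1}\rho_j\le\frac{2|y_{r'}|}{|y_r|},\qquad s\le r\le r'\le t.$$

### 2.3. Total positivity

Write $y\succeq y'$ if $y(k)y'(l)\ge y(l)y'(k)$ for all $k<l$. We use three standard facts [Ka68].

- By (TP) and the Cauchy–Binet formula, all $2\times2$ minors of $P_{s,r}$ are non-negative.
- Consequently, $P_{s,r}$ preserves the relation $\succeq$ and maps decreasing vectors to decreasing vectors.
- If $y\succeq y'$ are non-zero and $g$ is decreasing, then $\langle y,g\rangle/|y|\ge\langle y',g\rangle/|y'|$.

The following observation shows that a backward kernel can be concentrated only where ancestral lines rarely cross.

**Lemma 2.2.** *For $s<r$ and $u,k\in[N]$,*

$$P_{s,r}(u,k)\,\max\{\mathbf P(\xi_r\ge u,\xi_s\le k),\ \mathbf P(\xi_r\le u,\xi_s\ge k)\}\le\mu_s(k).$$

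*Proof.* For $u'\ge u$ and $k'\le k$ we have $P_{s,r}(u,k)P_{s,r}(u',k')\le P_{s,r}(u,k')P_{s,r}(u',k)$. Multiply by $\mu_r(u')$ and sum over $u'$ and $k'$. The other case is symmetric. ∎

## 3. The coalescence probability: a first bound

In this section $T\le N^2$, the terminal law is arbitrary, and $\psi:=\psi_T$. We show that, up to a power of $L$, walkers at rank $n$ meet at rate at least $1/n$.

### 3.1. Counting ancestors

We start with a version of Kolmogorov's survival estimate for branching processes. Let $A_s\subset[N]$ be $\mathcal F_s$-measurable. For $r\ge s$, let $A_{r+1}$ consist of the individuals of generation $r+1$ whose type lies in a given $\mathcal F_r$-measurable set.

Suppose that each $k\in A_r$ has on average at most $\rho_r$ children in $A_{r+1}$, where $\rho_r$ is $\mathcal F_r$-measurable, and set $\Pi_r:=\rho_s\cdots\rho_{r-1}$. Let $K_t$ be the number of $k\in A_s$ having a line of descent that stays in the sets $A_r$ up to time $t$.

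**Lemma 3.1.** *Fix $\omega>0$ and $t>s$. With probability at least $1-e^{-L^2}$, the conditions*

$$\omega\max_{s<r\le t}\Pi_r\le N/2,\qquad\sum_{r=s+1}^t1/\Pi_r\ge4\omega$$

*imply $\mathbf E[K_t]\le3|A_s|/\omega+2L^2$.*

*Proof.* Let $Z$ be binomial with $N$ trials and mean $m\le N/2$. For $\lambda\in(0,\infty]$, concavity of the logarithm gives

$$\mathbb E[e^{-\lambda Z}]\ge\Big(\frac{1+e^{-\lambda}}2\Big)^{2m}\ge\exp\Big(-\frac m{1/\lambda+1/4}\Big). \tag{3.1}$$

The second inequality follows by comparing logarithmic derivatives, since $(1+e^\lambda)/2\ge(1+\lambda/4)^2$.

Set $\omega_s:=\omega$ and $\omega_{r+1}:=\rho_r\omega_r-1/4$. Stop at the first $r$ at which $\omega_r\le0$ or $\rho_r\omega_r>N/2$. Define

$$h_r(z):=\min\{1,2(1-e^{-z/\omega_r})\}\ \text{ if }\omega_r>0,\qquad h_r(z):=1_{\{z>0\}}\ \text{ otherwise}.$$

Let $Z_r^k$ count the descendants of $k$ whose line has stayed in the sets $A_j$ up to time $r$.

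Before the stopping time, $h_r(Z^k_r)<1$ implies $Z_r^k<\omega_r$. Then $Z^k_{r+1}$ is binomial with mean at most $\rho_rZ_r^k\le N/2$. By (3.1), each $h_r(Z_r^k)$ is therefore a supermartingale, in the filtration that includes the genealogy.

Multinomial vectors are negatively associated [JP83], so the mean of a product of non-negative increasing functions of distinct coordinates is at most the product of the means. Hence $\prod_{k\in A_s}(1+h_r(Z_r^k))$ is also a supermartingale. Its initial value is at most $e^{2|A_s|/\omega}$.

Under the two conditions of the lemma, the process stops by time $t$ with $\omega_r\le0$, and its value is then at least $2^{K_t}$. The result follows from the inequalities of Jensen and Markov. ∎

### 3.2. Crossings of quantiles

Given the walker, choose independent variables $U_r$, uniform between $\mu_r([\xi_r-1])$ and $\mu_r([\xi_r])$. Then $(U_r)$ is a Markov chain with uniform marginals. By total positivity, it is stochastically monotone in both directions of time. For $s\le t$, set

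$$\chi_{s,t}(x):=\mathbf P(U_s\le x<U_t)=\mathbf P(U_t\le x<U_s).$$

**Lemma 3.2.** *The function $\chi_{s,t}$ is $1$-Lipschitz, and it increases when $[s,t]$ is enlarged. For $s<t$ and $x\in(0,1)$,*

$$\chi_{s,t}(x)\,P_{s,t}(n_t(x),\cdot)\le\mu_s.$$

*Proof.* We have $\chi_{s,t}(x)=x-\mathbf P(U_s\le x,U_t\le x)$, and the last probability is increasing and $2$-Lipschitz in $x$.

If $[s',t']\subset[s,t]$, this probability equals $\mathbf E[a(U_{s'})b(U_{t'})]$, where $a$ and $b$ are decreasing functions with values in $[0,1]$ and integral $x$. By stochastic monotonicity, it increases when $a$, and then $b$, is replaced by $1_{[0,x]}$. This proves the monotonicity.

For the last statement, apply Lemma 2.2 with $u=n_t(x)$. Its first event has probability at least $\chi_{s,t}(x)$ if $k\ge n_s(x)$, and its second event does otherwise. ∎

### 3.3. Periods without crossings

For a time $s$ and ranks $n^-\le n^+$, set $y_r:=P_{s,r}1_{[n^+]}$. Define profile processes by

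$$a_s:=1_{[n^-]},\qquad b_s:=1_{[n^+]},$$

$$a_{r+1}:=1_{\{y_{r+1}\ge1/2\}}P_{r+1}a_r,\qquad b_{r+1}:=1_{\{y_{r+1}\ge1/2\}}P_{r+1}b_r.$$

Then $a_r\le b_r$ and $a_r\succeq b_r$.

Let $\tilde f_r(k)$ be the expected number of children of $k$ at which $y_{r+1}\ge1/2$. These are the children whose type lies in a half-line $[z,\infty)$ or $(z,\infty)$, so $\tilde f_r$ is decreasing by (D) and (TP). The growth factors of $a$ and $b$ therefore satisfy

$$\rho_r^a=\frac{\langle a_r,\tilde f_r\rangle}{|a_r|}\ \ge\ \rho_r^b=\frac{\langle b_r,\tilde f_r\rangle}{|b_r|}.$$

Set $A_r:=\{k:24a_r(k)<b_r(k)\}$ and $\rho_r:=\max_{A_r}\tilde f_r$, with $\max\emptyset:=0$. Since $y_r\ge1/2$ on $A_r$, Lemma 3.1 applies.

Let $\Omega$ be the event on which the conclusions of Lemma 2.1 (for $a$ and $b$) and of Lemma 3.1 hold for all $s,t\le T$, all $n^\pm$, and all powers of two $\omega\in[N^{-2},N]$. Then $\mathbb P(\Omega)\ge1-N^{-3}$.

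Now fix $q\in[L^{-40},1/2]$, and put $\delta:=qL^{-3}$ and $\varepsilon:=\delta/200$.

**Lemma 3.3.** *Assume that $\Omega$ occurs and that $\psi\le L^{-175}$. Let $x_i:=x+i\delta\in[q/2,q]$ for $|i|\le4$. Let $J=[s,t]$ satisfy*

$$\chi_{s,t}(x_i)\le\varepsilon\ \text{ for }|i|\le3,\qquad n_s(x_4)\le3n_s(x_{-4}).$$

*Set $w:=\sum_{r\in J}1/n_r(x_4)$ and $I:=[x-\varepsilon/2,x+\varepsilon/2]$. Then*

$$\mathbf P(\xi\text{ and }\xi'\text{ meet in }J,\ U_s\in I,\ U_s'\in I)\ge c\,\varepsilon^4\min\{L^{-2},w\}.$$

*Proof.* *Step 1: the profiles.* Put $y^i_r:=P_{s,r}1_{[n_s(x_i)]}$. For $r\in J$, $|i|\le3$ and $k\ge n_r(x_{i+1})$, monotonicity and (2.1) give

$$\delta\,y_r^i(k)\le\mathbf P(\xi_s\le n_s(x_i),\,x_i<U_r\le x_{i+1})\le\varepsilon+\sqrt\psi\le2\varepsilon.$$

Thus $y^i_r(k)\le0.01$. In the same way, $y_r^i(k)\ge0.99$ for $k\le n_r(x_{i-1})$.

Take $n^\pm:=n_s(x_{\pm3})$. By the maximal inequality for the backward martingale $1-y^3$, a walker started at time $r$ at a rank $k\le n_r(x_2)$ stays in $\{y^3\ge1/2\}$ with probability at least $0.98$. It follows that, for $r\in J$,

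$$[n_r(x_{-2}),n_r(x_2)]\subset A_r,\qquad\tfrac12n_r(x_{-4})\le|a_r|\le|b_r|\le n_r(x_4). \tag{3.2}$$

Moreover $|b_s|\le3|a_s|$, and $|a_r|\ge q/(4\sqrt\psi)\ge2L^2$ by (2.1).

*Step 2: the number of ancestors.* We claim that

$$\mathbf E[K_t]\le C/\min\{L^{-2},w\}. \tag{3.3}$$

If $1/n_s(x_4)\ge w/2$, this follows from $K_t\le|b_s|$.

Otherwise, let $t'\le t$ be maximal such that $\sigma:=\sum_{r=s+1}^{t'}1/|a_r|\le L^{-2}$. Then $\sigma\ge\frac12\min\{L^{-2},w\}$. Lemma 2.1 and $\rho^a\ge\rho^b$ give $|a_r|\ge|b_r|/12$ on $[s,t']$.

Since $a_r\succeq b_r$, the vector $24a_r-b_r$ is non-negative before $\min A_r$ and non-positive from there on. Hence $\langle24a_r-b_r,\tilde f_r-\rho_r\rangle\ge0$ whenever $A_r\ne\emptyset$. Together with $24|a_r|-|b_r|\ge|b_r|$, this yields

$$\rho_r\le2\rho_r^a-\rho_r^b\le(\rho_r^a)^2/\rho_r^b.$$

A second application of Lemma 2.1 gives

$$\Pi_r\le\frac{8|a_r|^2|b_s|}{|a_s|^2|b_r|}\le\frac{72|a_r|}{|b_s|},\qquad r\le t'.$$

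We may therefore use Lemma 3.1 at time $t'$, with a power of two $\omega$ between $|b_s|\sigma/576$ and $|b_s|\sigma/288$. Since $K_t\le K_{t'}$, we obtain (3.3).

*Step 3: confinement.* The process $z_r:=\mathbf P(U_t>x_1\mid U_r)$, $r\in J$, is a forward martingale. By monotonicity and Lemma 3.2, we have $z_s\le2\varepsilon/\delta$ on $\{U_s\in I\}$ and $z_r\ge1/2$ on $\{U_r>x_2\}$. The same argument applies on the other side. So, given $U_s\in I$, the chain leaves $[x_{-2},x_2]$ during $J$ with probability at most $8\varepsilon/\delta$.

Let $\varphi_r(k):=\mathbf P(U_s\in I\mid\xi_r=k)$. By the strong Markov property,

$$\mathbf P(U_s\in I,\ \varphi_r(\xi_r)<\varepsilon/4\text{ for some }r\in J)\le\varepsilon/4.$$

Let $\Gamma$ be the set of paths on $J$ along which $\xi_r\in[n_r(x_{-2}),n_r(x_2)]$ and $\varphi_r(\xi_r)\ge\varepsilon/4$ throughout. The two estimates give $\mathbf P(\xi\in\Gamma)\ge\varepsilon/2$.

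*Step 4: meeting.* Let $W_k$ be the $\mu_t$-mass of those individuals of generation $t$ whose true ancestral line lies in $\Gamma$ and is at $k$ at time $s$. By (3.2), at most $K_t$ of the $W_k$ are non-zero. The Cauchy–Schwarz inequality gives

$$\mathbf E\Big[\sum_kW_k^2\Big]\ge\frac{(\varepsilon/2)^2}{\mathbf E[K_t]}.$$

The left-hand side is at most the probability that $\xi$ and $\xi'$ meet in $J$ and that $\varphi\ge\varepsilon/4$ at their latest meeting in $J$. From such a point, both reach $I$ with probability at least $(\varepsilon/4)^2$. The result follows from (3.3). ∎

### 3.4. The bound in terms of ancestral ranks

**Proposition 3.4.** *On $\Omega$, for every terminal law and every $q\in[L^{-40},1/2]$,*

$$\psi_T\ge L^{-175}\min\{1,\Theta(q)\}.$$

*Proof.* We may assume $\psi\le L^{-175}$. Divide $[q/2,q]$ into $\lceil L\rceil$ equal intervals $[q^-,q^+]$. At each time, the product of the ratios $n_r(q^+)/n_r(q^-)$ over these intervals is at most $N$, so one ratio is at most $3$. Hence there is one interval for which the measure

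$$\kappa(J):=\sum_{r\in J}\frac{1_{\{n_r(q^+)\le3n_r(q^-)\}}}{n_r(q^+)}$$

satisfies $\kappa([0,T])\ge\Theta(q)/\lceil L\rceil$. Let $z$ be the midpoint of this interval.

Call $[s,t]$ *$R$-calm* if $\chi_{s,t}(z+j\delta)\le\varepsilon$ for all integers $|j|\le R$. We use only $R\le CL$, so all points that we need lie in $[q^-,q^+]$. By Lemma 3.2, subintervals of $R$-calm intervals are $R$-calm.

Starting from time $0$, partition $[0,T]$ greedily into maximal $R$-calm blocks $B_1,B_2,\dots$. Let $w_i^R$ be the largest $\kappa$-measure of an $(R+3)$-calm subinterval of $B_i$, and set $w_i^R:=0$ if there is no block $B_i$.

We first show that, for some $R$,

$$\sum_iw_i^R\ge cL^{-2}\Theta(q). \tag{3.4}$$

For a time $r$ with $\kappa(\{r\})>0$, let $\ell_R(r)$ be the largest measure of an $R$-calm interval containing $r$. This number decreases in $R$ and lies in $[1/N,T+1]$. So $\ell_{R+3}(r)\ge\ell_R(r)/2$ for some multiple $R\le CL$ of $3$.

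An $R$-calm interval meets at most two blocks. If $r\in B_i$, we therefore get

$$\kappa(B_i)\le\ell_R(r)\le2(w_{i-1}^R+w_i^R+w_{i+1}^R).$$

Summing gives $\kappa([0,T])\le6\sum_R\sum_iw_i^R$, and (3.4) follows.

Fix such an $R$ and a block $B_i$ with $w_i^R>0$. Let $J=[s,t]\subset B_i$ attain $w_i^R$, chosen so that $\kappa(\{s\})>0$.

If $i\ge2$, put $s':=\min B_{i-1}$. By maximality of $B_{i-1}$ and Lemma 3.2, we have $\chi_{s',s}(x)>\varepsilon$ for some $x=z+j\delta$ with $|j|\le R$. Then $\chi_{s',s}\ge\varepsilon/2$ on the corresponding interval $I$. Given $U_s,U_s'\in I$ and the later paths, the law of $(\xi_{s'},\xi'_{s'})$ is thus bounded by $4\varepsilon^{-2}\mu_{s'}\otimes\mu_{s'}$. The conditional probability of a meeting in $[0,s']$ is at most $4\varepsilon^{-2}\psi\le1/2$. If $i=1$, take $x=z$.

In both cases, Lemma 3.3 shows that the earliest meeting time lies in $B_{i-1}\cup B_i$ with probability at least $c\varepsilon^4\min\{L^{-2},w_i^R\}$, where $B_0:=\emptyset$. Summing over $i$, and using (3.4) and $\varepsilon^4\ge cL^{-172}$, we obtain $\psi\ge cL^{-174}\min\{1,\Theta(q)\}$. ∎

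## 4. The coalescence probability: comparison with the neutral model

We now fix $1\le t\le T\le N$ with $t\le NL^{-480}$, and take $\mu_T$ uniform. Set $\eta:=L^{-16}$ and $\Theta:=\Theta(\eta/2)$. In Lemmas 4.1 and 4.2 we assume that

$$\Theta\le L^{176}\,t/N\qquad\text{and}\qquad\psi_t\le(t+1)/N. \tag{4.1}$$

In particular, $T\le N\Theta\le\eta^2N$.

### 4.1. A dyadic decomposition

Let $Q_r(u,u')$ be the probability that independent walkers started from $u$ and $u'$ at time $r$ meet in $[0,\min\{r,t\}]$. Then

$$Q_r=P_rQ_{r-1}P_r^{\top}+\operatorname{diag}(v_r).$$

Here $Q_0$ is the identity, $v_0:=1$, $v_r\ge0$, and $v_r=0$ for $r>t$. For $r\le t$, the diagonal entries of $Q_r$ equal $1$.

We group the times as in a binary indexed tree [Fen94]. Put $0^+:=T$. For $1\le m<T$, put $m^+:=\min\{T,m+2^j\}$, where $2^j$ is the largest power of two dividing $m$. Each chain $m,m^+,\dots$ reaches $T$ within $2L$ steps, and each $r$ belongs to at most $2L$ intervals $(m,m^+]$. Define recursively

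$$D_r:=\operatorname{diag}(v_r)+\sum_{m:\,m^+=r}P_{m,r}D_mP_{m,r}^\top. \tag{4.2}$$

Induction on $r$ gives

$$Q_r=\operatorname{diag}(v_r)+\sum_{m:\,m<r\le m^+}P_{m,r}D_mP_{m,r}^\top. \tag{4.3}$$

Thus $D_m$ is $\mathcal F_m$-measurable and positive semidefinite, $0\le D_m\le Q_m$ entrywise, and $D_T=Q_T$. Write $\|v\|_m^2:=vD_mv^\top$. On non-negative vectors, this seminorm is increasing in each coordinate. Also $\|\mu_T\|_T^2=\psi_t$, and $\|\mu_m\|_m^2\le\psi_t$ for all $m$.

### 4.2. Monotone weights

Fix $m<T$, and let $y_r^k:=P_{m,r}(\cdot,k)$ be the profile of the family of $k$. For a decreasing vector $g$, set

$$\rho_r(k;g):=\max\{\langle y_r^l,g\rangle/|y_r^l|:\ l\ge k,\ y_r^l\ne0\},$$

with $\max\emptyset:=0$. This is decreasing in $k$. Since $y^k_r\succeq y^l_r$ for $k<l$, the maximum is attained at $l=k$ whenever $y_r^k\neq0$. Put

$$\Pi_r(k):=\prod_{j=m}^{r-1}\rho_j(k;f_j).$$

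Let $\mathcal G$ be the set of decreasing vectors whose non-zero entries are of the form $(1+\eta)^{-j}\ge N^{-25}$ with $j\in\mathbb N_0$. Then $\log|\mathcal G|\le CL^{18}$. For $g\in\mathcal G$ and $m\le r\le m^+$, define

$$\gamma^g_r(k):=\frac{g(k)}{\Pi_r(k)},\qquad d_{r,u}^g(k):=P_{m,r}(u,k)\,\gamma_r^g(k),\qquad V^g_r:=\sum_ud^g_{r,u},$$

with $0/0:=0$. By (2.2), $V^g$ satisfies the hypotheses of Lemma A.1 with $V^g_m=g$ and $H_r:=\max_k\gamma_r^g(k)$.

Let $\Omega'$ be the event on which, for every $m<T$:

- the conclusion of Lemma 2.1 holds for all profile processes $P_{m,r}1_{[a]}$, $a\in[N]$;
- both conclusions of Lemma A.1 hold for all $g\in\mathcal G$ and all powers of two $\theta\in[1/N,L^{-100}]$, with $z=\max\{1,|g|\}$, $D=D_m$ and $x=L^{19}$;
- $|y^k_{m^+}|/\Pi_{m^+}(k)\le N^{20}$ for all $k$.

The ratio in the last item has mean at most $1$. A union bound gives $\mathbb P(\Omega')\ge1-N^{-3}$.

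We now choose weights backward in time. They depend on the future, which is the reason why $\Omega'$ covers all of $\mathcal G$. Set $g_T:=\mu_T$. Given $g_{m^+}$, put $a:=n_m(\eta)$ and

$$\gamma_r(k):=\rho_{m^+}(k;g_{m^+})\prod_{j=r}^{m^+-1}\rho_j(k;f_j),\qquad m\le r\le m^+.$$

Each $\gamma_r$ is decreasing, and $\gamma_m=\Pi_r\gamma_r$. Let $g_m(k)$ be $\gamma_m(\max\{k,a\})$, rounded down to one of the values allowed in $\mathcal G$. We write $d^m_{r,u}$, $V_r^m$ and $\gamma_r^m$ for the quantities associated with $g=g_m$.

**Lemma 4.1.** *Assume that $\Omega'$ occurs and that (4.1) holds. Put $\zeta:=50L^{-14}$. For all $m<T$, $r\in[m,m^+]$ and $b\in[N]$,*

$$|V_r^m([b])-\mu_m([b])|\le\zeta. \tag{4.4}$$

*In particular, this holds for $V_m^m=g_m$. Moreover,*

$$\psi_t\ge(1-CL\eta)\sum_{r=0}^t\sum_u\Big(v_r(u)g_r(u)^2+\sum_{m:\,m<r\le m^+}\|d_{r,u}^m\|_m^2\Big)-CL^{119}\Theta^2. \tag{4.5}$$

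*Proof.* We show by backward induction that, if $m$ reaches $T$ in $j$ steps, then

$$-10j^2\eta\le g_m([b])-\mu_m([b])\le3j\eta,\qquad b\in[N]. \tag{4.6}$$

This is trivial for $m=T$. Assume it for $m^+$, so that $|g_{m^+}|\le2$.

Let $Y_r:=P_{m,r}1_{[a]}$. This vector is decreasing, and $\langle Y_r,\mu_r\rangle\ge\eta$. Hence $Y_r\ge\eta/2$ on $[n_r(\eta/2)]$, and $|Y_r|\ge\eta\,n_r(\eta/2)/2$. By (4.1), Lemma 2.1 applies to $Y$. Since $Y_r\succeq y_r^l$ for $l\ge a$, we obtain

$$\gamma_r(a)\le\frac{\langle Y_{m^+},g_{m^+}\rangle}{|Y_{m^+}|}\cdot\frac{2|Y_{m^+}|}{|Y_r|}\le\frac8{\eta\,n_r(\eta/2)}.$$

In particular, $\gamma_m(a)\le1$. Also $\gamma_r^m(k)\le\gamma_r(a)$ for every $k$. So Lemma A.1 applies to $g_m$, and to each truncation $g_m1_{[b]}$, with a power of two $\theta_m$ satisfying

$$\theta_m\le\frac{16}{\eta}\sum_{m<r\le m^+}\frac1{n_r(\eta/2)}.$$

Set $p:=g_{m^+}P_{m,m^+}$. By construction, $p(k)=\gamma_m(k)|y^k_{m^+}|/\Pi_{m^+}(k)$. Therefore

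$$V^m_{m^+}\le p,\qquad p([b])-V^m_{m^+}([b])\le p([a-1])+3\eta.$$

In the second inequality, $2\eta$ accounts for the rounding. The remaining $\eta$ accounts for the entries rounded to zero, whose contribution is at most $2N^{-4}$ on $\Omega'$.

The vector $P_{m,m^+}1_{[b]}$ is a mixture of indicators of initial segments. So $p([b])-\mu_m([b])$ obeys the bounds (4.6) with $j-1$ in place of $j$. In particular, $p([a-1])\le\eta+3(j-1)\eta$.

Finally, Lemma A.1(i) gives first $|g_m|\le3$, and then $|V_r^m([b])-g_m([b])|\le3\eta$. These inequalities prove (4.6). Since $j\le2L$, they also prove (4.4).

By Lemma A.1(ii),

$$\|g_{m^+}P_{m,m^+}\|_m^2\ge\|V_{m^+}^m\|_m^2\ge(1-C\eta)\Big(\|g_m\|_m^2+\sum_{m<r\le m^+}\sum_u\|d_{r,u}^m\|_m^2\Big)-CL^{86}\theta_m^2.$$

Insert this in (4.2) and iterate, starting from $\psi_t=\|g_T\|_T^2$. Each term is multiplied by at most $2L$ factors $1-C\eta$. Since $\sum_m\theta_m^2\le CL\Theta^2/\eta^2$, we obtain (4.5). ∎

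### 4.3. The size of the increments

It remains to compare the increments $d^m_{r,u}$, for different $m$, with the single weight $g_r(u)$.

**Lemma 4.2.** *Under the assumptions of Lemma 4.1, let $m<r\le\min\{m^+,t\}$, and suppose that $n_r(\eta/2)\ge NL^{-178}$. There is a set $E\subset[N]$ with $g_r(E)\le CL^{-3}$ such that, for $u\notin E$,*

$$\|d_{r,u}^m\|_m^2\ge(1-CL^{-3})\,g_r(u)^2\big(\|P_{m,r}(u,\cdot)\|_m^2-L^{-4}\big).$$

*Proof.* Put $\Lambda:=L^{201}$, and call $(u,k)$ a *sharp pair* if $P_{m,r}(u,k)>\Lambda\mu_m(k)$. By Lemma 2.2, a sharp pair satisfies

$$\mathbf P(\xi_r\ge u,\xi_m\le k)\le1/\Lambda,\qquad\mathbf P(\xi_r\le u,\xi_m\ge k)\le1/\Lambda. \tag{4.7}$$

The part of $P_{m,r}(u,\cdot)$ that does not come from sharp pairs has seminorm at most $\Lambda\|\mu_m\|_m\le\Lambda\sqrt{\psi_t}\le L^{-4}/2$. It therefore suffices to find $E$ such that

$$\gamma^m_r(k)\ge(1-CL^{-3})\,g_r(u)\quad\text{for every sharp pair }(u,k)\text{ with }u\notin E. \tag{4.8}$$

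Set $\delta:=L^{-10}$ and $\ell:=\lceil L^3\rceil$. Divide $[N]$ into the cells

$$I_j:=\{u:\ j\delta\le\mu_r([u-1])<(j+1)\delta\}.$$

By (2.1) and (4.4), each cell with $(j+1)\delta\le1$ has mass between $\delta/2$ and $2\delta$ under both $\mu_r$ and $g_r$. Call a cell sharp if it contains the first entry of a sharp pair. Let $E$ be the union of the cells $I_j$ that have one of the following properties:

1. $j\le1$ or $(j+\ell+3)\delta>1$;
2. $I_j$ is sharp, and none of $I_{j+2},\dots,I_{j+\ell}$ is;
3. the first property fails, and $g_r(\max I_{j+\ell+1})<(1-L^{-3})\,g_r(\min I_j)$.

The cells of the first kind have total $g_r$-mass at most $C\ell\delta$. Among any $\ell$ consecutive cells, at most two are of the second kind. On the ranks involved in the third property, $g_r$ is decreasing with values in $[N^{-25},1]$, so there are at most $C\ell L^4$ cells of the third kind. Altogether, $g_r(E)\le CL^{-3}$.

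Let $(u,k)$ be sharp, with $u\in I_j$ and $u\notin E$. Choose a sharp pair $(u',k')$ with $u'\in I_{j+2}\cup\dots\cup I_{j+\ell}$, and put $u'':=\max I_{j+\ell+1}$. From (4.7) we get

$$k>n_m(\eta),\qquad\Delta:=\mu_m((k,k'])\ge\delta/2.$$

Consider the profile $y:=P_{m,r}1_{(k,k']}$. By (4.4),

$$0<\Delta-2\zeta\le V_r^m((k,k'])=\sum_{k<l\le k'}\gamma_r^m(l)\,|y_r^l|.$$

In particular, $g_m(k)>0$. Hence $\gamma_r^m(l)\le\gamma_r(l)\le\gamma_r(k)\le(1+\eta)\gamma_r^m(k)$ for $l>k$, and so

$$\Delta-2\zeta\le(1+\eta)\,\gamma_r^m(k)\,|y|. \tag{4.9}$$

We now bound $|y|$. Since $y$ is a difference of two decreasing vectors with values in $[0,1]$, (4.4) gives $\langle y,g_r\rangle\le\Delta+2\zeta$. Thus $y([u''])\le(\Delta+2\zeta)/g_r(u'')$.

Beyond $u''$, monotonicity and (4.7) for the pair $(u',k')$ give

$$y\le P_{m,r}(u'',[k'])\le\frac{1}{\Lambda\,\mu_r([u',u''])}\le\frac2{\Lambda\delta}.$$

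Since $u>n_r(\eta/2)$, we also have $g_r(u)\le2/u\le2L^{178}/N$. Combining these bounds,

$$g_r(u)\,|y|\le\frac{\Delta+2\zeta}{1-L^{-3}}+4L^{-13}\le(1+CL^{-3})\,\Delta.$$

Together with (4.9), this proves (4.8). ∎

**Proposition 4.3.** *On $\Omega'$, the condition $\Theta\le L^{176}t/N$ implies*

$$\psi_t\ge(1-CL^{-2})\,(t+1)/N.$$

*Proof.* We may assume (4.1). At most $tL^{-2}$ times $r$ violate the condition $n_r(\eta/2)\ge NL^{-178}$.

Let $r\le t$ be any other time, and remove the sets $E$ associated with the at most $2L$ relevant values of $m$. The remaining ranks have $g_r$-mass at least $1-CL^{-2}$. By (4.3) and $Q_r(u,u)=1$,

$$v_r(u)+\sum_{m:\,m<r\le m^+}\|P_{m,r}(u,\cdot)\|_m^2=1.$$

By Lemma 4.2, the bracket in (4.5) is therefore at least $(1-CL^{-3})g_r(u)^2$ for each remaining $u$. By the Cauchy–Schwarz inequality, its sum over $u$ is at least $(1-CL^{-2})/N$. Finally, $L^{119}\Theta^2\le L^{-9}t/N$. ∎

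### 4.4. The comparison theorem

Sample two distinct individuals uniformly from generation $n$. For $t\le n$, the event $\{T_2>t\}$ means that their ancestors in generation $n-t$ are distinct. Recall that $N_*=N/(1-1/\log N)$.

**Theorem 4.4 (Directional selection speeds up coalescence).** *There is a universal $N_0$ such that the following holds for all $N\ge N_0$, all models satisfying (D) and (TP), and all initial populations.*

*(i) For every $t\le\min\{n,N/(\log N)^{480}\}$,*

$$\mathbb P(T_2\le t)\ge t/N_*.$$

*In particular, (1.1) holds for these $t$.*

*(ii) Suppose that $M_r(k,\cdot)\ge\beta M_r(l,\cdot)$ for all $r,k,l$, where $\beta\ge(\log N)^{490}/N$. Then, for every $t\le n$,*

$$\mathbb P(T_2>t)\le(1-1/N_*)^t.$$

*In a stationary population, this gives $\mathbb E[T_2]\le N_*$.*

*Proof.* (i) Restart the model at generation $n-t$, and take $T=t\ge1$. On $\Omega\cap\Omega'$, either $\psi_t\ge(t+1)/N$, or Proposition 3.4 gives $\Theta\le L^{176}t/N$ and Proposition 4.3 applies. In both cases,

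$$\mathbf P(T_2\le t)\ge\psi_t-1/N\ge(1-CL^{-2})\,t/N.$$

Taking expectations proves the first claim. Bernoulli's inequality then gives (1.1).

(ii) The assumption implies $P_{r+1}(u,\cdot)\ge\beta f_r/N$. After $\tau:=\lceil3L/\beta\rceil$ steps, the laws of any two walkers are therefore within $N^{-3}$ in total variation. Put $t_0:=\lfloor NL^{-481}\rfloor$ and $T:=t_0+\tau$, and note that $\tau\le t_0L^{-2}$.

We claim that, with probability at least $1-3N^{-3}$, walkers started from any two individuals at time $T+\tau$ meet by time $0$ with $\mathbf P$-probability at least $(1-CL^{-2})t_0/N$.

Let $\nu_r$ be the laws of a walker started uniformly at time $T+\tau$, and $\mu_r$ those of a walker started uniformly at time $T$. We mark the corresponding quantities with $\nu$ and $\mu$. If $\psi_T^\nu\ge t_0/N$, the claim follows from the bound in total variation. Otherwise, Proposition 3.4 gives

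$$\Theta^\nu(\eta^2/32)\le L^{175}t_0/N.$$

Let $k_0:=\lceil\eta N/4\rceil$. By (2.2), $|P_{T,r}1_{[k_0]}|/N$ is a submartingale in $r$. Apply the Azuma–Hoeffding inequality to its martingale part, revealing one birth at a time. This gives $\nu_T([k_0])\ge\eta/8$, except with probability $e^{-c\eta^2N/\tau}\le N^{-3}$.

If $\mu_r([b])\ge\eta/2$, then the decreasing vector $P_{r,T}1_{[b]}$ is at least $\eta/4$ on $[k_0]$, so $\nu_r([b])\ge\eta^2/32$. Hence $\Theta^\mu(\eta/2)\le\Theta^\nu(\eta^2/32)$, and Proposition 4.3 yields

$$\psi^\mu_{t_0}\ge(1-CL^{-2})\,t_0/N.$$

At time $t_0$, the law of any walker started at time $T+\tau$ is within $N^{-3}$ of $\mu_{t_0}$. The claim follows.

Put $t_1:=T+\tau$. For a window of length $t_1$, consider the largest $\mathbf P$-probability that a pair fails to meet in it. By the claim, the expectation of this quantity, given the past at the start of the window, is at most

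$$1-t_1/N_*\le(1-1/N_*)^{t_1}.$$

Divide $[n-t,n]$ into such windows, followed by one shorter window to which (i) applies. Successive conditioning proves (ii). ∎

**Remark 4.5.** For two types, the condition in (ii) holds if both mutation probabilities lie in $[(\log N)^{490}/N,1/2]$. For large $N$, it also holds for every fixed totally positive kernel with positive entries on a finite type space. In both cases, the selection scheme may vary arbitrarily with $N$, subject only to (D).

## 5. The common ancestor

We return to general models satisfying (D) and (TP). We first show that the backward kernels forget their starting point, with no assumption on the mutation rate.

**Lemma 5.1.** *There is an integer $\tau\le CNL^2$ such that, with probability at least $1-N^{-3}$, any two rows of $P_{0,\tau}$ are within $7/8$ in total variation.*

*Proof.* The rows are ordered by $\succeq$, so their distance is at most the maximum over $n$ of $y_\tau(1)-y_\tau(N)$, where $y_r:=P_{0,r}1_{[n]}$. This oscillation decreases in $r$.

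It suffices to show that, for any decreasing $y_0\in[0,1]^N$ and given $\mathcal F_0$, the oscillation exceeds $7/8$ after $CNL$ generations with probability at most $1/2$. We can then iterate $\lceil10L\rceil$ times and take a union bound over $n$.

The process $\bar y_r:=|y_r|/N$ is a submartingale in $[0,1]$. In its Doob decomposition, both the mean of the increasing part and the variance of the martingale part are at most $1$. Put $d_r:=\langle y_r,f_r\rangle-|y_r|$. Among a large but universal number of consecutive intervals of a given length $\tau'$, there is therefore one, $[s,s+\tau']$, such that

$$\mathbb E\Big[\sum_{r=s}^{s+\tau'-1}d_r\Big]\le N,\qquad\mathbb P(\sigma\le s+\tau')\le\tfrac14,$$

where $\sigma:=\min\{r\ge s:|\bar y_r-\bar y_s|>0.05\}$.

Set $A_r:=\{y_r\ge3/4\}$ if $\bar y_s\le1/2$, and $A_r:=\{y_r\le1/4\}$ otherwise. For $s\le r<\sigma$, we claim that

$$|A_r|\le3N/4,\qquad\sum_{k\in A_r}(f_r(k)-1)^+\le100\,d_r. \tag{5.1}$$

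The first bound is Markov's inequality. For the second, put $\Phi(k):=f_r([k])-k$. This function is concave and vanishes at $0$ and $N$, and

$$d_r=\sum_{k<N}(y_r(k)-y_r(k+1))\Phi(k).$$

Suppose that $\bar y_s\le1/2$ and $A_r=[n']$ with $n'\ge1$. The sum in (5.1) equals $\max_{[n']}\Phi$. Between $n'$ and $\lceil0.9N\rceil$, the vector $y_r$ drops by at least $0.1$. For $n'\le k<0.9N$, concavity gives $\Phi(k)\ge0.1\max_{[n']}\Phi$. This proves the bound.

In the other case, $A_r=(n',N]$, and the sum is at most $\max_{[n',N]}\Phi$. We argue in the same way between $0.1N$ and $n'$.

Let $Z_r$ count the individuals whose true ancestral line has stayed in the sets $A_j$ since time $s$. By (5.1), before time $\sigma$ the variable $Z_{r+1}$ is binomial with mean at most $Z_r+100d_r$. Put

$$F(z):=(z+1)\Big(1+\log\frac{N+1}{z+1}\Big).$$

On $[0,N]$ we have $0\le F\le N+1$, $0\le F'\le2L$ and $F''(z)=-1/(z+1)$. If $B$ is binomial with $N$ trials and mean $z\in[1,3N/4]$, then

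$$F(z)-\mathbb E[F(B)]\ge\mathbb E\Big[\frac{(B-z)^2}{2(B+z+1)}\Big]\ge\frac{(\mathbb E|B-z|)^2}{4z+2}\ge c.$$

As long as $r<\sigma$ and $Z_r\ge1$, the drift of $F(Z_r)$ is thus at most $-c+200Ld_r$. It follows that

$$\mathbb P(\sigma>s+\tau',\ Z_{s+\tau'}\ge1)\le CNL/\tau'\le1/8,$$

for a suitable $\tau'$ of order $NL$.

If the oscillation exceeds $7/8$ at time $s+\tau'$, then $y_{s+\tau'}(1)>7/8$ and $y_{s+\tau'}(N)<1/8$. The maximal inequality for the backward martingale then gives $\mathbf P(Z_{s+\tau'}\ge1)\ge1/2$. This event therefore has probability at most $1/4+2\cdot1/8=1/2$. ∎

**Theorem 5.2 (Age and rank of the common ancestor).** *Assume (D) and (TP), and let $N\ge N_0$.*

*(i) For every integer $j\ge1$ and every $n\ge jN(\log N)^{180}$, all individuals of generation $n$ descend from a single individual of generation $0$ with probability at least $1-N^{-j}$.*

*(ii) Given $\mathcal F_s$, the common ancestor of generation $s$ is among its $k$ best individuals with probability at least $k/N$. Thus the common ancestor type distribution stochastically dominates the type distribution of the population.*

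*Proof.* (i) Consider a window of $N+\tau$ generations. Apply Lemma 5.1 to its last $\tau$ generations. Apply Proposition 3.4 to its first $N$ generations, with $q=1/2$; there $\Theta(q)\ge1$.

Outside an event of probability $2N^{-3}$, the laws of any two walkers at time $N$ both dominate $\nu/8$, for some probability vector $\nu$. Every pair then meets in the window with $\mathbf P$-probability at least $L^{-175}/64$.

Over $\lceil L^{177}\rceil$ windows, some pair fails to meet with probability at most

$$CL^{177}N^{-3}+N^2e^{-L^2/64}\le1/N.$$

These windows take fewer than $NL^{180}-1$ generations. Since the bound holds conditionally on the past, it can be iterated.

(ii) By (i), the common ancestor exists. The probability in question equals $\lim_{r\to\infty}\mathbb E[\,|P_{s,r}1_{[k]}|\mid\mathcal F_s]/N$, which is at least $k/N$ by (2.2). ∎

Our last result shows that some restriction on $t$ is needed in Theorem 4.4(i), and that a logarithmic factor is needed in Theorem 5.2(i).

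**Proposition 5.3.** *For every $1\le t\le(N\log N)/20$, there is a two-type model without mutation, satisfying (D) and (TP), in which a pair sampled from generation $t$ has $\mathbb P(T_2>t)\ge1/3$.*

*Proof.* Let $Z_r$ be the number of individuals of the better type, and start from $Z_0=n_0:=\lceil\sqrt N\rceil$. While $Z_r\ge1$, choose the fitnesses so that $Z_{r+1}$ has mean $\max\{Z_r,n_0\}$ for $r<t-1$, and mean $\max\{Z_r,N/2\}$ for $r=t-1$. This is compatible with (D).

Put $F(z):=z\log(z/n_0)-z+n_0$ for $z\ge n_0$, and $F(z):=0$ otherwise. Since $F''(z)\le1/z$, we have

$$F(z)\le F(m)+F'(m)(z-m)+(z-m)^2/m.$$

Taking for $m$ the conditional mean of $Z_{r+1}$ at each step gives $\mathbb E[F(Z_{t-1})]\le t$. As $F(N/2)\ge NL/5$, it follows that $\mathbb P(Z_{t-1}>N/2)\le1/4$. Also $\mathbb P(Z_{t-1}=0)\le te^{-n_0}$.

If $1\le Z_{t-1}\le N/2$, the sampled individuals have different types with probability $1/2$, and then $T_2>t$. ∎

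## Appendix A. Martingale estimates

We use Freedman's inequality [Fr75] in the following form. Let a martingale start at $0$ and have increments bounded in absolute value by $b$. The probability that its absolute value reaches $a$ while its predictable variation is at most $v$ is bounded by $2\exp(-a^2/(2v+2ab/3))$.

Let $(V_r)_{r\ge s}$ be an adapted sequence of non-negative vectors, and let $H_r\in[0,\infty]$ be $\mathcal F_{r-1}$-measurable. On $\{H_r<\infty\}$, assume that

$$V_r=\sum_{u=1}^Nd_{r,u},\qquad|d_{r,u}|\le H_r,\qquad\mathbb E[V_r\mid\mathcal F_{r-1}]=V_{r-1},$$

where $d_{r,u}\ge0$ is an $\mathcal F_{r-1}$-measurable function of the type $X_r(u)$. Fix $\theta>0$ and $\eta\in(0,1/4]$. Call $t$ *admissible* if $\sum_{s<r\le t}H_r\le\theta$.

**Lemma A.1.** *(i) Let $|V_s|\le z$. With probability at least $1-2e^{-\eta^2z/(5\theta)}$, every admissible $t$ satisfies $\big||V_t|-|V_s|\big|\le\eta z$.*

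*(ii) Let $D$ be an $\mathcal F_s$-measurable positive semidefinite matrix with entries in $[0,1]$. Put $\|v\|^2:=vDv^\top$, and let $x\ge1$. With probability at least $1-Ce^{-x}$, every admissible $t\le s+\eta^2N$ satisfies*

$$\|V_t\|^2\ge(1-C\eta)\Big(\|V_s\|^2+\sum_{s<r\le t}\sum_u\|d_{r,u}\|^2\Big)-Cx^2\theta^2\eta^{-3}.$$

*Proof.* Since $H$ is predictable, we may stop at the last admissible time. Within generation $r$, reveal the summands in order of birth, and replace each unrevealed one by its mean $\bar d:=V_{r-1}/N$. This interpolates $(V_r)$ by a non-negative martingale $V$ with increments $d-\bar d$.

(i) Stop at the end of the first generation in which the deviation exceeds $\eta z$. Until then, the increments of $|V|$ are bounded by $\theta$, and its predictable variation is at most $2z\theta$. Freedman's inequality gives the claim.

(ii) Write $\|V\|^2=\|V_s\|^2+B+\mathcal M$, where $B$ sums the terms $\|d-\bar d\|^2$ and the martingale $\mathcal M$ sums the terms $2VD(d-\bar d)^\top$.

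As long as $\|V\|^2\le\sigma$, we have $0\le VDd^\top\le\sqrt\sigma H_r$, and the mean of this quantity is at most $\sigma/N$. The increments of $\mathcal M$ are then bounded by $2\theta\sqrt\sigma$, and its predictable variation is at most $4\theta\sigma^{3/2}$. So $|\mathcal M|\le\eta\sigma$ during this period, except with probability $2e^{-\eta^2\sqrt\sigma/(10\theta)}$.

Apply this to all $\sigma=2^j\sigma_0$ with $j\ge0$, where $\sigma_0:=(10x\theta/\eta^2)^2$. The total exceptional probability is at most $Ce^{-x}$.

Let $S$ be the maximum of $\|V\|^2$ up to time $t$, and put $A:=\|V_s\|^2+B_t$. Outside the exceptional event, $|\mathcal M|\le\eta(2S+\sigma_0)$ up to time $t$. Hence

$$S\le2A+\sigma_0,\qquad\|V_t\|^2\ge(1-4\eta)A-3\eta\sigma_0.$$

Finally, $\|d-\bar d\|^2\ge(1-\eta)\|d\|^2-\|\bar d\|^2/\eta$. Since $t-s\le\eta^2N$, this gives $B_t\ge(1-\eta)\sum_{r,u}\|d_{r,u}\|^2-\eta S$. The result follows. ∎

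*Proof of Lemma 2.1.* Put $e_r:=\mathbb E[|y_{r+1}|\mid\mathcal F_r]$. By Chernoff's bound, except with probability $e^{-cL^2}$, there is no $r\le N^2$ with $|y_{r+1}|\ge\max\{2e_r,L^2\}$. The hypothesis of the lemma then implies $\sum_{r=s}^{t-1}1/e_r\le2L^{-2}$.

Apply Lemma A.1(i) to $V_r:=\prod_{j=s}^{r-1}|y_{j+1}|/e_j$, with $H_{r+1}:=V_r/e_r$, $z=1$, $\eta=1/4$ and $\theta=3L^{-2}$. A first exit of $V$ from $[3/4,5/4]$ by time $t$ would occur at an admissible time. So, except with probability $e^{-cL^2}$, the process $V$ stays in this interval. Since

$$\prod_{j=r}^{r'-1}\rho_j=\frac{V_r}{V_{r'}}\cdot\frac{|y_{r'}|}{|y_r|},$$

the proof is complete. ∎
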